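\documentclass[reqno]{amsart}
\usepackage[sc]{mathpazo}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator*{\osc}{osc}

\title[Pull-in for MEMS with nonlinear bending]{Pull-in instability and touchdown in a free boundary problem for MEMS with nonlinear bending}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A free boundary problem for electrostatic microelectromechanical systems (MEMS) is studied. It couples a quasilinear fourth-order parabolic equation for the deflection of a clamped strip to the Laplace equation for the potential below the strip. For every aspect ratio, a voltage is found above which there is no steady state and, if the strip is under tension, every solution becomes singular in finite time. A singularity is either a touchdown or a blowup of the slope. For small aspect ratios the latter is excluded by a $C^{1,1/3}$-estimate valid up to the singular time, so that touchdown does occur. For the model with linear bending, finite time touchdown is obtained for every aspect ratio.
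\end{abstract}

\keywords{MEMS, free boundary problem, bending, pull-in instability, touchdown}
\subjclass[2020]{35R35, 35K59, 35B44, 35Q74}

\maketitle

\section{Introduction}\label{s1}

An electrostatic MEMS device consists, in its simplest form, of an elastic strip clamped above a rigid ground plate. A voltage applied between the two pulls the strip downwards. If the voltage is too high, the elastic forces can no longer hold the strip, and it hits the plate. This \emph{pull-in instability}, or \emph{touchdown}, limits the range in which the device can operate, and a mathematical model should reproduce it.

The potential solves the Laplace equation in the gap, whose shape is itself unknown. The model is therefore a free boundary problem; see \cite{LWsurvey} for a survey. When bending and inertia are neglected, the equation for the strip is of second order and obeys a comparison principle. Finite time singularities are then known to occur at large voltages \cite{ELW14,ELW13,LWrev}. With bending the equation is of fourth order. Lauren\c{c}ot and Walker proved its local well-posedness, and global existence at small voltages, for linear bending in \cite{LW1} and for nonlinear bending in \cite{LW2}. In both papers they state the expectation that large voltages lead to a finite time singularity and leave no steady state. To our knowledge, the only result in this direction is \cite[Theorem~1.7]{LW1}, which excludes steady states for linear bending and small aspect ratios.

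\medskip

In this paper we prove the expected behavior for both models and all aspect ratios, with one reservation for nonlinear bending without tension (Remark~\ref{R1}). We also show that, for small aspect ratios, the singularity of the nonlinear model is a touchdown. The models are recalled in Section~\ref{s2} and the results are stated in Section~\ref{s3}. Section~\ref{s4} provides the two main tools, which are the convexity of the electrostatic energy and a bound on the load that a graph can carry. The remaining sections contain the proofs.

\section{The Model}\label{s2}

\subsection{Nonlinear Bending}

Let $I:=(-1,1)$. We write $\|\cdot\|_p$ for the norm of $L_p(I)$ and denote partial derivatives by subscripts. For $s>3/2$, let $H_D^s(I)$ consist of the $u\in H^s(I)$ with $u(\pm1)=u_x(\pm1)=0$. The admissible deflections form the convex set
$$
\cS:=\{u\in H_D^4(I)\,;\, u>-1 \text{ in } I\}\subset C^3(\bar I)\ .
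$$
The parameters are the aspect ratio $\ve>0$, the bending stiffness $\beta>0$, the tension $\tau\ge0$, and $\lambda>0$, which is proportional to the square of the voltage. For $u\in\cS$, the potential $\psi=\psi_u$ solves
\begin{equation}\label{psi}
\Delta_\ve\psi:=\ve^2\psi_{xx}+\psi_{zz}=0\ \text{ in }\Omega(u)\ ,\qquad \psi=\frac{1+z}{1+u(x)}\ \text{ on }\partial\Omega(u)\ ,
\end{equation}
where $\Omega(u):=\{(x,z)\,;\, x\in I,\ -1<z<u(x)\}$. With $W:=(1+\ve^2u_x^2)^{1/2}$, we set
\begin{align*}
g(u)(x)&:=\big(\ve^2\psi_x^2+\psi_z^2\big)(x,u(x))=W(x)^2\,\psi_z(x,u(x))^2\ ,\\
\K(u)&:=\beta\Big(\frac{u_{xx}}{W^5}\Big)_{xx}+\frac52\,\ve^2\beta\Big(\frac{u_xu_{xx}^2}{W^7}\Big)_x-\tau\Big(\frac{u_x}{W}\Big)_x\ .
\end{align*}
The damping dominated model derived in \cite{LW2} is
\begin{equation}\label{CP}
u_t+\K(u)=-\lambda g(u)\ ,\quad t>0\ ,\qquad u(0)=u^0\in\cS\ .
\end{equation}
We use the following facts from \cite[Theorem~3.1, Proposition~4.1, Corollary~4.6]{LW2}. Problem \eqref{psi} has a unique solution in $H^2(\Omega(u))$, and $g:\cS\to L_2(I)$ is continuous for the $H^4$-topology. Problem \eqref{CP} has a unique maximal solution
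$$
u\in C^1\big([0,T_m),L_2(I)\big)\cap C\big([0,T_m),H_D^4(I)\big)
$$
with values in $\cS$. If $T_m<\infty$, then either $u$ is unbounded in $H^{15/4}(I)$ or $\inf u=-1$.

It is convenient to put
$$
G(p):=\int_0^p\frac{\rd y}{(1+\ve^2y^2)^{5/4}}\ ,\qquad w:=G(u_x)\ .
$$
This substitution is familiar from the theory of elastic graphs, where it also serves to bound the slope by the energy \cite{DD18,DG07}. Since $w_x=W^{-5/2}u_{xx}$, we have $\K(u)=F_x$ with
\begin{equation}\label{F}
F:=F_0-\tau\frac{u_x}{W}\ ,\qquad F_0:=\beta\,\frac{w_{xx}}{W^{5/2}}=\beta\Big(\frac{u_{xx}}{W^5}\Big)_x+\frac52\,\ve^2\beta\,\frac{u_xu_{xx}^2}{W^7}\ .
\end{equation}
The total energy is $E:=E_m-\lambda E_e$, where
$$
E_m(u):=\int_I\Big(\frac\beta2w_x^2+\tau\,\frac{W-1}{\ve^2}\Big)\rd x\ ,\qquad E_e(u):=\int_{\Omega(u)}\big(\ve^2\psi_x^2+\psi_z^2\big)\,\rd(x,z)\ .
$$

\subsection{Linear Bending}

For small deformations, and with an inertial term of size $\gamma\ge0$, equation \eqref{CP} is replaced by
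\begin{equation}\label{lin}
\gamma^2u_{tt}+u_t+\beta u_{xxxx}-\tau u_{xx}=-\lambda g(u)\ .
\end{equation}
By \cite[Theorems~1.1, 1.4, and~1.5]{LW1}, this equation has a unique maximal solution for $u^0\in\cS$ if $\gamma=0$, and for $(u^0,u_t(0))\in(\cS\cap H^5(I))\times H_D^3(I)$ if $\gamma>0$. In the latter case $\partial_t^ju\in L_1(0,T;H^{4-2j}(I))$ for $j=0,1,2$ and $T<T_m$. Moreover, there is $\gamma_0>0$ such that, for $\gamma\in[0,\gamma_0)$, the finiteness of $T_m$ implies
\begin{equation}\label{td}
\liminf_{t\to T_m}\ \min_{\bar I}u(t)=-1\ .
\end{equation}

\section{Main Results}\label{s3}

In the first three theorems, $u$ is the maximal solution to \eqref{CP}. We begin by removing the $H^4$-norm from the global existence statements of \cite[Theorem~3.1]{LW2}.

\begin{thm}[{\bf Global Existence}]\label{T1}
\
\begin{itemize}
\item[(i)] If $T_m<\infty$, then \eqref{td} holds or $\limsup_{t\to T_m}\|u_x(t)\|_\infty=\infty$.
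\item[(ii)] If $E_m(u^0)<\beta G(1)^2$, then $T_m=\infty$ and $\inf u>-1$ for all sufficiently small $\lambda$.
\end{itemize}
\end{thm}

Our main result concerns large voltages.

\begin{thm}[{\bf Pull-In Instability}]\label{T2}
There is a numerical constant $C_*$ such that the following are true with $\lambda^*:=C_*(\beta+\tau)e^{32\pi\ve}$.
\begin{itemize}
\item[(i)] For $\lambda>\lambda^*$ there is no steady state to \eqref{CP}.
\item[(ii)] Let $\lambda>\lambda^*$. If $\tau>0$, then $T_m<\infty$ for every $u^0\in\cS$. If $\tau=0$, then $T_m<\infty$ for every solution with $u_x$ bounded on $[0,T_m)\times I$.
\item[(iii)] For every $\tau\ge0$ and $u^0\in\cS$ there are $\lambda_1,T_1>0$ such that $T_m\le T_1/\lambda$ for $\lambda\ge\lambda_1$.
\end{itemize}
\end{thm}

Next, we identify the singularity when the aspect ratio is small.

\begin{thm}[{\bf Touchdown}]\label{T3}
Given $\beta,\Lambda,R_0>0$ and $\tau\ge0$, there are $\ve_0,C>0$ such that the following are true whenever $\ve\le\ve_0$, $\lambda\le\Lambda$, and $\|u^0\|_{H^2(I)}\le R_0$.
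\begin{itemize}
\item[(i)] $\|u(t)\|_{C^{1,1/3}(\bar I)}\le C$ for all $t\in[0,T_m)$.
\item[(ii)] If $T_m<\infty$, then $u(t)$ converges in $C^1(\bar I)$ to a function $u^*$ as $t\to T_m$, and there is $x_*\in I$ with
$$
0\le 1+u^*(x)\le C|x-x_*|^{4/3}\ ,\qquad x\in I\ .
$$
\item[(iii)] If $\lambda>2C_*(\beta+\tau)$, then $T_m<\infty$.
\end{itemize}
\end{thm}

The exponent $4/3$ is the one given by the scaling of the limit equation for $\ve=0$, whose self-similar touchdown is studied in \cite{LL12}. H\"older estimates up to the touchdown time for the second-order equation with $\ve=0$ are proved in \cite{WY24}.

For linear bending no restriction on $\ve$ or $\tau$ is needed.

\begin{thm}[{\bf Linear Bending}]\label{T4}
There is $\lambda_2=\lambda_2(\ve,\beta,\tau)$ such that, for $\lambda\ge\lambda_2$ and $\gamma\ge0$, every solution to \eqref{lin} has $T_m<\infty$. In particular, there is no steady state. If $\gamma<\gamma_0$, then the touchdown \eqref{td} takes place.
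\end{thm}

\begin{rem}\label{R1}
Two questions on \eqref{CP} remain open. Outside the range of Theorem~\ref{T3}, we do not know whether the slope can blow up before touchdown. For $\tau=0$ and $\lambda^*<\lambda<\lambda_1$, we do not exclude global solutions whose slope becomes unbounded as $t\to\infty$. Also, the thresholds above are not sharp, and inertia is not treated for nonlinear bending.
\end{rem}

\section{Auxiliary Results}\label{s4}

\subsection{The Electrostatic Energy}

\begin{lem}\label{Lreg}
If $u\in\cS$, then $\psi_u\in C^1(\overline{\Omega(u)})$ and $\partial_z\psi_u>0$ on $\overline{\Omega(u)}$. Moreover, $\|g(u)\|_\infty$ is bounded in terms of $\ve$, an upper bound for $\|u\|_{H^2(I)}$, and a positive lower bound for $1+u$.
\end{lem}

\begin{proof}
The function $\psi-(1+z)$ vanishes on the three straight sides of $\Omega(u)$. Its odd reflections across them solve $\Delta_\ve\phi=0$ in $\{|x|<3,\ |1+z|<1+u(x)\}$, where $u$ is extended evenly about $\pm1$. As $u(\pm1)=u_x(\pm1)=0$, the curved part of the boundary and the Dirichlet data on it are of class $C^{1,1/2}$, with norms controlled by $\|u\|_{H^2(I)}$. Since $0\le\psi\le1$, the boundary $C^{1,\alpha}$-estimate \cite[Corollary~8.36]{GT} gives the regularity and the bound.

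On the closed lateral sides $\psi_z=1$. On the rest of the boundary $\psi_z>0$ by Hopf's lemma. As $\Delta_\ve\psi_z=0$, the maximum principle completes the proof.
\end{proof}

The next lemma uses the potential as an independent variable. This is the classical partial hodograph transform of Dubreil-Jacotin \cite{DJ34}.

\begin{lem}[{\bf Convexity}]\label{Lconv}
For $u,\tilde u\in\cS$,
$$
E_e(u)-E_e(\tilde u)\le\int_Ig(u)\,(\tilde u-u)\,\rd x\ .
$$
\end{lem}

\begin{proof}
By Lemma~\ref{Lreg}, $(x,z)\mapsto(x,\psi_u(x,z))$ is a $C^1$-diffeomorphism from $\overline{\Omega(u)}$ onto $\bar I\times[0,1]$. Write its inverse as $(x,s)\mapsto(x,h(x,s))$. Then
$$
h(x,0)=-1\ ,\qquad h(\pm1,s)=s-1\ ,\qquad h(x,1)=u(x)\ ,
$$
and $h_s=1/\psi_z$, $h_x=-\psi_x/\psi_z$. Hence
$$
E_e(u)=\int_I\int_0^1L(\nabla h)\,\rd s\,\rd x\ ,\qquad L(p,q):=\frac{1+\ve^2p^2}{q}\ ,
$$
and $L$ is convex on $\R\times(0,\infty)$. The vector field
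$$
(\nabla L)(\nabla h)=-\big(2\ve^2\psi_x,\ \ve^2\psi_x^2+\psi_z^2\big)
$$
is continuous on the closed rectangle and smooth inside. Its divergence in the variables $(x,s)$ equals $-2\Delta_\ve\psi=0$. If $\tilde h$ corresponds to $\tilde u$, then $\tilde h-h$ vanishes for $s=0$ and for $x=\pm1$. Therefore
$$
E_e(\tilde u)-E_e(u)\ge\int_I\int_0^1(\nabla L)(\nabla h)\cdot\nabla(\tilde h-h)\,\rd s\,\rd x=-\int_Ig(u)(\tilde u-u)\,\rd x\ .\qedhere
$$
\end{proof}

We also need an upper bound. Let $\underline u$ be Lipschitz continuous with $-1<\underline u\le u$ and $\underline u(\pm1)=0$. Dirichlet's principle, with the competitor $\min\{1,(1+z)/(1+\underline u)\}$, gives
\begin{equation}\label{Dir}
E_e(u)\le\int_I\frac{1+\ve^2\underline u_x^2}{1+\underline u}\,\rd x\ .
\end{equation}

Fix $\zeta\in C_c^\infty(-1/2,1/2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1/4,1/4]$. Convexity yields a lower bound for the electrostatic force in the interior which does not involve the slope of $u$.

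\begin{lem}\label{Llow}
Let $R\ge1$ and $u\in\cS$ with $\int_{-1/4}^{1/4}(1+u)\,\rd x\le R$. Then
$$
\int_I\zeta\,g(u)\,\rd x\ge c_R:=\frac{e^{-32\pi\ve R}}{16(8R+1)^4}\ .
$$
\end{lem}

\begin{proof}
Put $H:=8R$, $\tilde u:=u+(H+1)\zeta$, and $\tilde\psi:=\psi_{\tilde u}$. Extend $\psi=\psi_u$ by $1$ above the graph of $u$. Then $\psi-\tilde\psi\in H_0^1(\Omega(\tilde u))$, so that
\begin{equation}\label{orth}
E_e(u)-E_e(\tilde u)=\int_{\Omega(\tilde u)}\big(\ve^2(\psi-\tilde\psi)_x^2+(\psi-\tilde\psi)_z^2\big)\,\rd(x,z)\ .
\end{equation}
The rectangle $(-1/4,1/4)\times(-1,H)$ lies in $\Omega(\tilde u)$. In it, the maximum principle gives
$$
1-\tilde\psi(x,z)\ge\cos(2\pi x)\,\frac{\sinh(2\pi\ve(H-z))}{\sinh(2\pi\ve(H+1))}\ .
$$
The set of $x\in(-1/8,1/8)$ with $1+u(x)\le H$ has measure at least $1/8$. For such $x$ we have $\psi(x,H-1)=1$. Since $\sinh((H+1)y)\le(H+1)e^{Hy}\sinh y$ for $y>0$, it follows that
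$$
\int_{-1}^{H-1}(\psi-\tilde\psi)_z^2\,\rd z\ge\frac{(1-\tilde\psi(x,H-1))^2}{H}\ge\frac{e^{-4\pi\ve H}}{2H(H+1)^2}\ .
$$
Insert this in \eqref{orth} and apply Lemma~\ref{Lconv}.
\end{proof}

For $u\in\cS$ we define the residual
$$
f=f(u):=\K(u)+\lambda g(u)\ .
$$
Thus $f=-u_t$ along solutions to \eqref{CP}.

\begin{lem}\label{Len}
Along a solution to \eqref{CP}, $t\mapsto E(u(t))$ is of class $C^1$ and
\begin{equation}\label{en}
\frac{\rd}{\rd t}E(u)=-\|u_t\|_2^2=-\|f(u)\|_2^2\ .
\end{equation}
\end{lem}

\begin{proof}
Integration by parts shows that $E_m$ has the $L_2$-gradient $\K$. Lemma~\ref{Lconv}, used in both directions, and the continuity of $g$ show that $E_e$ has the $L_2$-gradient $-g$. Hence, for $u_1,u_2\in\cS$,
$$
E(u_2)-E(u_1)=\int_0^1\int_If\big(u_1+s(u_2-u_1)\big)(u_2-u_1)\,\rd x\,\rd s\ .
$$
As $f:\cS\to L_2(I)$ is continuous, we may pass to the limit in difference quotients with respect to time.
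\end{proof}

\subsection{The Elastic Force}

Let $u\in\cS$, write $g=g(u)$, and put $k:=f+\tau W^{-3}u_{xx}$. By \eqref{F},
\begin{equation}\label{bal}
F_x=f-\lambda g\ ,\qquad (F_0)_x=k-\lambda g\ .
\end{equation}
Since $g\ge0$, the force $F$ is non-increasing up to the residual. This allows us to propagate bounds on $F$ from single points.

\begin{lem}\label{Lforce}
Let $u\in\cS$ and $\ell>0$.
\begin{itemize}
\item[(i)] If $J:=(x-\ell,x+\ell)\subset I$, then
$$
|F_0(x)|\le\frac{8\beta}{\ell^2}\osc_Jw+\int_J|k|\ ,\qquad |F(x)|\le\frac{8\beta}{\ell^2}\osc_Jw+\frac\tau\ve+\int_J|f|\ .
$$
\item[(ii)] $\displaystyle\lambda\int_{\{u<-\ell\}}g\,\rd x\le\frac{96\beta}{\ve^3\ell^2}+\frac{2\tau}\ve+\|f\|_1$.
\end{itemize}
\end{lem}

\begin{proof}
By the mean value theorem for second differences, a $C^2$-function $\phi$ on an interval of length $\ell$ satisfies $|\phi''|\le8\ell^{-2}\osc\phi$ at some interior point.

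(i) There are thus $\xi_-\in(x-\ell,x)$ and $\xi_+\in(x,x+\ell)$ with $|F_0(\xi_\pm)|\le8\beta\ell^{-2}\osc_Jw$. By \eqref{bal},
$$
F_0(\xi_+)-\int_J|k|\le F_0(x)\le F_0(\xi_-)+\int_J|k|\ .
$$
The same argument applies to $F$, because $|F-F_0|\le\tau/\ve$.

(ii) We use the arc length $s$, given by $\rd s=W\rd x$, and the function
$$
\Theta:=\int_0^{u_x}\frac{\rd y}{(1+\ve^2y^2)^{3/4}}\ ,\qquad|\Theta|\le\frac3\ve\ .
$$
Then $\Theta_s=w_x$ and $\Theta_{ss}=W^{-1}w_{xx}$, so that $|F_0|\le\beta|\Theta_{ss}|$. Assume that $\{u<-\ell\}$ is not empty, and let $a$ and $b$ be its infimum and supremum. The arcs over $(-1,a)$ and $(b,1)$ have length at least $\ve\ell$. Each of them therefore contains a point at which $|F|\le48\beta\ve^{-3}\ell^{-2}+\tau/\ve$. Integrate \eqref{bal} between these two points.
\end{proof}

\section{Global Existence: Proof of Theorem~\ref{T1}}\label{s5}

(i) Suppose that $T_m<\infty$, that $\inf u>-1$, and that $u_x$ is bounded. By \eqref{Dir} with $\underline u=u$, the energy $E_e(u)$ is bounded. Then \eqref{en} shows that $u$ is bounded in $H^2(I)$ and that $u_t\in L_2(0,T_m;L_2(I))$. By interpolation, $u$ extends to a H\"older continuous map from $[0,T_m]$ to $C^1(\bar I)$. By Lemma~\ref{Lreg}, $g(u)$ is bounded. Thus
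$$
u_t+A(t)u=\phi\ ,\qquad A(t):=\beta W(t)^{-5}\partial_x^4\ ,\qquad|\phi|\le C\big(1+|u_{xx}u_{xxx}|+|u_{xx}|^3\big)\ .
$$
Put $n(t):=\|u(t)\|_{H^{15/4}(I)}$. Interpolation with the $H^2$-bound gives
$$
\|u_{xx}\|_\infty\le C\|u\|_{H^{11/4}(I)}\le Cn^{3/7}\ ,\qquad\|u_{xxx}\|_2\le Cn^{4/7}\ ,
$$
whence $\|\phi\|_2\le C(1+n)$.

The operator $A(t)$ with domain $H_D^4(I)$ is positive and self-adjoint in the weighted space $L_2(I,W(t)^5\rd x)$. So $-A(t)$ generates an analytic semigroup on $L_2(I)$. Moreover, $A$ is H\"older continuous from $[0,T_m]$ to $\mathcal L(H_D^4(I),L_2(I))$. By \cite[II.Theorem~5.1.1 and Lemma~5.1.3]{Am95}, its evolution operator $U(t,s)$ is uniformly bounded on $H_D^4(I)$ and maps $L_2(I)$ to $H^{15/4}(I)$ with norm at most $C(t-s)^{-15/16}$. Consequently,
$$
n(t)\le C+C\int_0^t(t-s)^{-15/16}\big(1+n(s)\big)\,\rd s\ .
$$
By the singular Gronwall lemma $n$ is bounded, which contradicts the criterion recalled in Section~\ref{s2}.

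(ii) Since $w(\pm1)=0$, we have $\beta\|w\|_\infty^2\le E_m(u)$. Choose $\mu\in(0,1)$ with $E_m(u^0)<\beta G(\mu)^2$. Then $\|u^0_x\|_\infty<\mu$. As long as $\|u_x\|_\infty\le\mu$, we have $u\ge-\mu$, and \eqref{Dir} and \eqref{en} give
$$
\beta G(\|u_x\|_\infty)^2\le E_m(u^0)+\frac{2\lambda(1+\ve^2)}{1-\mu}<\beta G(\mu)^2
$$
for small $\lambda$. Hence $\|u_x\|_\infty<\mu$ on $[0,T_m)$, and (i) applies.\qed

\section{Pull-In Instability: Proofs of Theorems~\ref{T2} and~\ref{T4}}\label{s6}

We derive two lower bounds for the residual. The first forces the energy to decrease at a definite rate. The second makes it reach $-\infty$ in finite time. With $c_1$ from Lemma~\ref{Llow}, we set
$$
\lambda^*:=3\cdot10^4\,(\beta+\tau)/c_1\ ,
$$
which has the form stated in Theorem~\ref{T2}.

\begin{prop}\label{P1}
If $\lambda>\lambda^*$ and $u\in\cS$, then $\|f(u)\|_1\ge\delta$, where
$$
\delta:=\min\Big\{\beta,\frac{2\tau}{\sqrt{4+\ve^2}}\Big\}\ \text{ if }\tau>0\ ,\qquad\delta:=\frac{\beta\,G(1/2)}{\|W\|_\infty^{5/2}}\ \text{ if }\tau=0\ .
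$$
\end{prop}

\begin{proof}
Assume first that $u\le1$. Divide $(-1,-1/2)$ into five equal intervals. As $\osc u\le2$, the first, third, and fifth contain points $x_1,x_2,x_3$ at which $|w|\le|u_x|\le20$. The function $w-5000(x-x_2)^2$ is larger at $x_2$ than at $x_1$ and $x_3$. It thus attains its maximum over $[x_1,x_3]$ at an interior point $\xi$. There $w_{xx}(\xi)\le10^4$ and $w(\xi)\ge w(x_2)$, so that $u_x(\xi)\ge-20$. Hence $F(\xi)\le10^4(\beta+\tau)$.

By symmetry, $F(\xi')\ge-10^4(\beta+\tau)$ for some $\xi'\in(1/2,1)$. Lemma~\ref{Llow} and \eqref{bal} give
$$
\lambda c_1\le\lambda\int_\xi^{\xi'}g\,\rd x\le2\cdot10^4(\beta+\tau)+\|f\|_1\ .
$$
Therefore $\|f\|_1\ge\beta\ge\delta$.

Assume now that $u$ attains a maximum larger than $1$ at $x_0$. Let $a$ maximize $u_x$ on $[-1,x_0]$, and let $b$ minimize $u_x$ on $[x_0,1]$. Then $u_x(a)\ge1/2$ and $u_x(b)\le-1/2$. Both points are interior to their intervals, so that $w_x(a)=0$ and $w_{xx}(a)\le0\le w_{xx}(b)$. By \eqref{F} and \eqref{bal},
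$$
\frac{2\tau}{\sqrt{4+\ve^2}}\le F(b)-F(a)\le\|f\|_1\ .
$$
This settles the case $\tau>0$. If $\tau=0$, then $F\ge F(b)-\|f\|_1\ge-\|f\|_1$ on $[a,b]$. Thus $\beta w_{xx}\ge-\|W\|_\infty^{5/2}\|f\|_1$ there. Integrating twice from $a$, we obtain
$$
2\beta G(1/2)\le\beta\big(w(a)-w(b)\big)\le2\|W\|_\infty^{5/2}\|f\|_1\ .\qedhere
$$
\end{proof}

\begin{prop}\label{P2}
There is $C_0=C_0(\ve,\beta,\tau)$ such that, for all $\lambda>0$ and $u\in\cS$,
$$
-E(u)\le C_0(1+\lambda)+\|f(u)\|_1\ .
$$
\end{prop}

\begin{proof}
All constants in this proof depend only on $\ve$, $\beta$, and $\tau$. Let $\ell\in(0,1/4]$. Choose a smooth $\Phi$ with $0\le\Phi'\le1$ such that $\Phi(y)=y$ for $y\ge-\ell$ and $\Phi$ is constant for $y\le-2\ell$. Then $\tilde u:=\Phi(u)$ belongs to $\cS$ and $\tilde u\ge-2\ell$. Moreover, $0\le\tilde u-u\le1$, and $\tilde u=u$ where $u\ge-\ell$. By Lemmas~\ref{Lconv} and~\ref{Lforce}(ii),
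\begin{equation}\label{e61}
\lambda E_e(u)\le\lambda E_e(\tilde u)+C\ell^{-2}+\|f\|_1\ .
\end{equation}

To bound $E_e(\tilde u)$, put $\varrho(x):=1-|x|$. We have $w^2\le2\varrho E_m(u)/\beta$ and $G(1/\ve)^2\ge1/(6\ve^2)$. Hence $|u_x|\le1/\ve$ wherever
$$
\varrho\le\varrho_0:=\frac{\beta}{12\ve^2(1+E_m(u))}\ .
$$
It follows that $\tilde u\ge\underline u:=-\min\{2\ell,K\varrho\}$ with $K:=1/\ve+2\ell/\varrho_0$. Now \eqref{Dir} yields
$$
E_e(\tilde u)\le4+8\ve^2K\ell\le C+C'\ell^2E_m(u)\ .
$$
Taking $\ell^{-2}=16+C'\lambda$ in \eqref{e61}, we get $\lambda E_e(u)\le E_m(u)+C_0(1+\lambda)+\|f\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Part (i) follows from Proposition~\ref{P1}, since $f=0$ for a steady state.

(ii) In both cases, Proposition~\ref{P1} provides a lower bound $\delta>0$ for $\|f(u(t))\|_1$ which is independent of $t$. By \eqref{en} and Proposition~\ref{P2}, the function $Y:=-E(u)$ satisfies
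$$
Y'\ge\frac12\|f\|_1^2\ge\frac12\max\{\delta,\,Y-C_0(1+\lambda)\}^2\ .
$$
Therefore
$$
T_m\le\int_{Y(0)}^\infty\frac{2\,\rd y}{\max\{\delta,\,y-C_0(1+\lambda)\}^2}<\infty\ .
$$

(iii) Let $\lambda\ge1$. The constants below may depend on $u^0$ but not on $\lambda$. Put
$$
X(t):=\int_I\zeta(1+u(t))\,\rd x\ ,\qquad R:=X(0)+1\ ,\qquad T:=\frac{R}{c_R\lambda}\ ,
$$
and suppose that $T_m>T+1/\lambda$. By Proposition~\ref{P2}, $Y'\ge\frac12(Y-C_0(1+\lambda))_+^2$. As $Y$ stays finite on $[T,T+1/\lambda]$, this forces $Y(T)\le C_0(1+\lambda)+2\lambda$. Hence $\int_0^T\|u_t\|_2^2\,\rd t\le C\lambda$ by \eqref{en}.

Since $|w|\le3/\ve$, Lemma~\ref{Lforce}(i) gives, for $\ell\le1/2$,
$$
\int_0^T\Big|\int_IF\zeta_x\,\rd x\Big|\,\rd t\le C\int_0^T\big(\ell^{-2}+\ell^{1/2}\|u_t\|_2\big)\,\rd t\le C\Big(\frac1{\lambda\ell^2}+\ell^{1/2}\Big)\ .
$$
This is less than $1$ if first $\ell$ is chosen small and then $\lambda$ large. Now
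$$
X'=\int_IF\zeta_x\,\rd x-\lambda\int_I\zeta g\,\rd x\ ,
$$
so that $X<R$ on $[0,T]$. Lemma~\ref{Llow} then gives $X(T)<R-\lambda c_RT=0$, which is impossible.
\end{proof}

For linear bending, Lemma~\ref{Llow} makes the classical test function argument work.

\begin{proof}[Proof of Theorem~\ref{T4}]
Let $\phi\in H_D^4(I)$ solve $\beta\phi_{xxxx}-\tau\phi_{xx}=1$. If $\tau=0$, then $\phi=(1-x^2)^2/(24\beta)$. Otherwise $\phi$ is even and $\tau\phi_x=\sinh(\omega x)/\sinh\omega-x$ with $\omega=\sqrt{\tau/\beta}$, which is negative on $(0,1)$. In both cases $\phi>0$ in $I$. The positive function $X:=\int_I\phi(1+u)\,\rd x$ satisfies, for almost every $t$,
$$
\gamma^2X''+X'=2-\int_I(1+u)\,\rd x-\lambda\int_I\phi\,g(u)\,\rd x\ .
$$
Let $\lambda\ge\lambda_2:=3/(c_3\min_{[-1/2,1/2]}\phi)$. If the first integral is less than $3$, then the last term is at most $-3$ by Lemma~\ref{Llow}. So $\gamma^2X''+X'\le-1$ in any case, and $\gamma^2X'+X\le C-t$. This is incompatible with $X>0$ on $[0,\infty)$. Thus $T_m<\infty$, and \eqref{td} for $\gamma<\gamma_0$ follows from the results of \cite{LW1} quoted in Section~\ref{s2}.
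\end{proof}

\section{Touchdown: Proof of Theorem~\ref{T3}}\label{s7}

The energy need not stay bounded near touchdown, so it does not control the slope. We localize the energy equality instead and iterate it over all scales. The result is that a bound $|u_x|\le M$ improves itself to $|u_x|\le CM^{2/3}$.

In this section, $c$, $C$, and $C_1$ are positive constants depending only on $\beta$, $\tau$, $\Lambda$, and $R_0$. The number $M$ is large in terms of these quantities, and we assume
\begin{equation}\label{boot}
\ve\le M^{-2}\ ,\qquad\|u_x\|_\infty\le M\ .
\end{equation}
Then $1\le W^2\le2$, so that $|w_x|$ is comparable to $|u_{xx}|$ and $|w_{xx}|$ to $|F_0|$. We write $v:=1+u$ and $\varrho(x):=1-|x|$.

\subsection{Estimates at a Fixed Time}

Let $u\in\cS$ satisfy \eqref{boot}. We first compare $g$ with the local force $v^{-2}$.

\begin{lem}\label{Lbar}
Let $x_1\in I$ and $\sigma>0$. If $|u_{xx}|\le M/\sigma$ on $I\cap(x_1-2\sigma,x_1+2\sigma)$, then
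$$
|g-v^{-2}|\le\frac C{M\sigma}\Big(\frac1v+\frac1{M\sigma}\Big)\quad\text{at }x_1\ .
$$
\end{lem}

\begin{proof}
Put $z_1:=\max\{-1,u(x_1)-2M\sigma\}$, $y:=z-z_1$, and $V:=u-z_1$. On $J:=I\cap(x_1-\sigma,x_1+\sigma)$ we have
\begin{equation}\label{gl}
0<V\le3M\sigma\ ,\qquad V_x^2\le2MV/\sigma\ .
\end{equation}
If $z_1>-1$, the last inequality holds because $V\ge M\sigma$. If $z_1=-1$, it is Glaeser's inequality. Indeed, extending $u$ by zero outside $I$, Taylor's formula gives
$$
0<v\big(x-\sigma v_x(x)/M\big)\le v(x)-\sigma v_x(x)^2/(2M)\ .
$$
By \eqref{gl}, $|(1/V)_{xx}|\le5M/(\sigma V^2)$. In $O:=\{x\in J,\ z_1<z<u(x)\}$ we thus have, for large $M$,
$$
\Big|\Delta_\ve\frac yV\Big|\le\frac{5\ve^2M}{\sigma V}\ ,\qquad\Delta_\ve\Big(y-\frac{y^2}V\Big)\le-\frac1V\ ,\qquad\Delta_\ve\frac{(x-x_1)^2}{\sigma^2}\le\frac{6\ve^2M}{\sigma V}\ .
$$
Hence the non-negative function
$$
\Xi:=A\Big(y-\frac{y^2}V\Big)+\frac{(x-x_1)^2}{\sigma^2}\ ,\qquad A:=\frac{11\ve^2M}\sigma\le\frac1{M\sigma}\ ,
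$$
satisfies $\Delta_\ve\Xi\le-|\Delta_\ve(\psi-y/V)|$ in $O$.

On the part of $\partial O$ where $|x-x_1|=\sigma$, we have $|\psi-y/V|\le1\le\Xi$. On the rest of $\partial O$, including any part with $x=\pm1$, we have $\psi\ge y/V$, with equality if $z_1=-1$. The maximum principle gives $\psi-y/V\ge-\Xi$ in $O$, and also $\psi-y/V\le\Xi$ if $z_1=-1$. Both $\Xi$ and $\psi-y/V$ vanish at $(x_1,u(x_1))$. At that point, therefore,
$$
0<\psi_z\le\frac1V+A\le\frac3V\ ,\qquad\text{and}\qquad\Big|\psi_z-\frac1v\Big|\le A\ \text{ if }z_1=-1\ .
$$
If $z_1>-1$, then $v>V=2M\sigma$ at $x_1$, so both $g$ and $v^{-2}$ are at most $C(M\sigma)^{-2}$. If $z_1=-1$, then \eqref{gl} gives
$$
|g-v^{-2}|\le|\psi_z^2-v^{-2}|+\ve^2v_x^2\psi_z^2\le\frac{C}{M\sigma v}\ .\qedhere
$$
\end{proof}

The next lemma controls the error terms in the local energy balance. At the scale $r$, these are
$$
\mathcal R:=r^{-1}\big(|F_0|+\ve^2|u_x|u_{xx}^2\big)+r^{-2}|u_{xx}|+\lambda|g-v^{-2}|\ .
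$$

\begin{lem}\label{Lloc}
Let $0<r\le1/(2M)$, $x_0\in I$, and $J_n:=I\cap(x_0-nr,x_0+nr)$. Put $a:=\|k\|_{L_2(J_5)}$ and $b:=\|u_{xx}\|_{L_2(J_5)}$. Then, for $\eta\in[1/M,1]$,
\begin{align}
\int_{J_1}\mathcal R^2\,\rd x&\le C\eta a^2+C\eta^{-4}r^{-4}(b^2+1)\ ,\label{loc1}\\
\lambda\int_{J_1}\frac{\rd x}v&\le C\big(r^{3/4}a^{1/2}+r^{-1/4}b^{1/2}+1\big)\ .\label{loc2}
\end{align}
\end{lem}

\begin{proof}
\emph{Step 1: The force.} Let $J:=J_3$ if $\varrho(x_0)\ge4r$, and $J:=J_4$ otherwise. In the first case $\varrho\ge r$ on $J$. In the second case $J$ contains all points of $I$ within distance $3r$ of the nearer endpoint. Let $\Gamma$ be the supremum of $g$ over $J\cap\{\varrho<r\}$, with $\Gamma:=0$ if this set is empty. Then
\begin{equation}\label{e71}
\sup_J|F_0|\le C\Big(\ell^{-2}\osc_{J_5}w+\ell^{1/2}a+\ell\,\Gamma\Big)\ ,\qquad0<\ell\le r\ .
\end{equation}
At points with $\varrho\ge\ell$, this is Lemma~\ref{Lforce}(i). At the other points, integrate \eqref{bal} from the nearest point with $\varrho=\ell$.

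\emph{Step 2: The curvature.} Define $\sigma'\le\sigma\le r$ by
$$
\sigma:=\min\{r,(M/a)^{2/5}\}\ ,\qquad\frac M{\sigma'}:=\max\Big\{\frac M\sigma,\ \sup_J|u_{xx}|\Big\}\ ,
$$
with $\sigma:=r$ if $a=0$. Lemma~\ref{Lbar} applies with $\sigma'$ on $J_1$ and on $J\cap\{\varrho<r\}$. On the latter set $v\ge1/2$, so that $\Gamma\le C(M\sigma')^{-2}$. Since $\sigma^{1/2}a\le M\sigma^{-2}$, inequality \eqref{e71} with $\ell=\sigma$ gives
$$
\sup_J|w_{xx}|\le CM\sigma^{-2}+C(M\sigma')^{-2}\ .
$$
Landau's inequality on $J$ and $|w|\le M$ imply
$$
\sup_J|w_x|\le C\Big(\frac Mr+M^{1/2}\sup_J|w_{xx}|^{1/2}\Big)\ .
$$
Hence $M/\sigma'\le CM/\sigma+CM^{-1/2}/\sigma'$. As $M$ is large, $\sigma'\ge c\sigma$. We conclude that
\begin{equation}\label{e72}
\sup_J|u_{xx}|\le\frac{CM}\sigma\ ,\qquad\sup_J|F_0|\le\frac{CM}{\sigma^2}\ ,\qquad\Gamma\le\frac C{\sigma^2}\ ,
\end{equation}
and, on $J_1$,
\begin{equation}\label{e73}
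|g-v^{-2}|\le\frac C{M\sigma v}+\frac C{\sigma^2}\ .
\end{equation}
In particular $v^{-2}\le2g+C\sigma^{-2}$ on $J_1$, and \eqref{bal} yields
\begin{equation}\label{e74}
\lambda\int_{J_1}v^{-2}\,\rd x\le C\Big(\sup_J|F_0|+r^{1/2}a+r\sigma^{-2}\Big)\ .
\end{equation}

\emph{Step 3: Conclusion.} We have $\osc_{J_5}w\le Cr^{1/2}b$ and $r\sigma^{-2}\le2r^{-1}+ra$. Since $r\le\eta$, inequality \eqref{e71} with $\ell=\eta r$ shows that
\begin{equation}\label{e75}
\sup_J|F_0|+r\sigma^{-2}\le C\big(\eta^{-2}r^{-3/2}b+(\eta r)^{1/2}a+r^{-1}\big)\ .
\end{equation}
With $\eta=1$, \eqref{e74}, and the Cauchy--Schwarz inequality, this gives \eqref{loc2}.

It remains to prove \eqref{loc1}. The contribution of $r^{-1}|F_0|$ is bounded by \eqref{e75}, and that of $r^{-2}|u_{xx}|$ is at most $r^{-4}b^2$. By \eqref{boot} and \eqref{e72},
$$
r^{-2}\int_{J_1}\ve^4u_x^2u_{xx}^4\,\rd x\le CM^{-4}r^{-2}\sigma^{-2}\int_{J_1}u_{xx}^2\,\rd x\ .
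$$
If $\sigma=r$, this is at most $Cr^{-4}b^2$. If $\sigma<r$, then by \eqref{e72} it is at most $CM^{-2}\sigma^{-5}=CM^{-4}a^2$. Finally, by \eqref{e72} and $a\le M\sigma^{-5/2}$, the right-hand side of \eqref{e74} is at most $CMr\sigma^{-3}$. Thus \eqref{e73} gives
$$
\lambda^2\int_{J_1}|g-v^{-2}|^2\,\rd x\le Cr\sigma^{-5}\le C\big(r^{-4}+ra^2\big)\ .
$$
This proves \eqref{loc1}.
\end{proof}

\subsection{Estimates in Time}

The electrostatic energy has the wrong sign in the energy balance. It will be bounded by a small power of the dissipation, and the following lemma shows that this suffices.

\begin{lem}\label{Lode}
Let $A,K>0$, and let $Q,D\ge0$ be bounded measurable functions on $[t_1,t_0]$ such that
$$
Q(t)+\int_{t_1}^tD^2\le K+AD(t)^{1/2}\quad\text{for almost every }t\ .
$$
Then, for $0<h\le t_0-t_1$,
$$
\frac1h\int_{t_0-h}^{t_0}Q+\frac1h\Big(\int_{t_0-h}^{t_0}D\Big)^2\le C\big(K+A^{4/3}h^{-1/3}\big)\ .
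$$
\end{lem}

\begin{proof}
Put $Z(t):=\int_{t_1}^tD^2$. If $Z(t)>2K$, then $Z'\ge(Z/2A)^4$ almost everywhere in $(t,t_0)$. As $Z(t_0)$ is finite, it follows that
$$
Z(t)\le2K+CA^{4/3}(t_0-t)^{-1/3}\ ,\qquad t_1\le t<t_0\ .
$$
With $h_j:=2^{-j}h$, the Cauchy--Schwarz inequality gives
$$
\int_{t_0-h_j}^{t_0-h_{j+1}}D\le C\big(Kh_j+A^{4/3}h_j^{2/3}\big)^{1/2}\ .
$$
Summing over $j\ge0$ proves the bound on the integral of $D$. The mean value of $Q$ on $(t_0-h,t_0)$ is at most $K+A(h^{-1}\int_{t_0-h}^{t_0}D)^{1/2}$, and Young's inequality completes the proof.
\end{proof}

\begin{prop}\label{P3}
If the solution $u$ satisfies \eqref{boot} on $[0,t_*]$ with $t_*<T_m$, then
$$
\|u(t)\|_{C^{1,1/3}(\bar I)}\le CM^{2/3}\ ,\qquad t\in[0,t_*]\ .
$$
\end{prop}

\begin{proof}
Set $u(t):=u^0$ for $t<0$. For $r\in(0,2]$ and $J_1=I\cap(x_0-r,x_0+r)$, let
$$
N(r):=\sup_{x_0\in I,\ t_0\le t_*}\ \frac1{r^4}\bigg\{\int_{t_0-r^4}^{t_0}\|u_{xx}\|_{L_2(J_1)}^2\,\rd t+\Big(\int_{t_0-r^4}^{t_0}\|u_t\|_{L_2(J_1)}\,\rd t\Big)^2\bigg\}\ .
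$$
For $t\ge0$ we have $|k|\le|u_t|+\tau|u_{xx}|$. We shall sum the estimates of Lemma~\ref{Lloc} over centers spaced $r$ apart. The intervals $J_1$ then cover $I$, and the intervals $J_5$ have bounded overlap.

\emph{Step 1: Large scales.} Summing \eqref{loc2} with $r=1/(2M)$ and using H\"older's inequality, we find
$$
\lambda\int_I\frac{\rd x}v\le C\big(\|u_t\|_2^{1/2}+M\|u_{xx}\|_2^{1/2}+M\big)\ .
$$
By \eqref{Dir}, $E_e(u)\le2\int_Iv^{-1}\,\rd x$. Also $E_m(u)\ge c\|u_{xx}\|_2^2$ and $E(u^0)\le C$. Hence \eqref{en} and Young's inequality give
\begin{equation}\label{glob}
\|u_{xx}(t)\|_2^2+\int_0^t\|u_t\|_2^2\le CM^{4/3}+C\|u_t(t)\|_2^{1/2}\ .
\end{equation}
This is trivially true for $t<0$ as well. By Lemma~\ref{Lode},
\begin{equation}\label{N1}
N(r)\le C\big(M^{4/3}+r^{-4/3}\big)\ ,\qquad0<r\le2\ .
\end{equation}

\emph{Step 2: The local energy inequality.} Let $r\le1/(2M)$, $x_0\in I$, and $\chi(x):=1/\cosh((x-x_0)/r)$. Then $|\chi_x|\le\chi/r$ and $|\chi_{xx}|\le\chi/r^2$. Put
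$$
\mathcal E:=\int_I\chi\Big(\frac\beta2w_x^2-\frac\lambda v\Big)\rd x\ ,\qquad Q:=\int_I\chi u_{xx}^2\,\rd x\ ,\qquad D^2:=\int_I\chi u_t^2\,\rd x\ .
$$
As in Lemma~\ref{Len}, for $t>0$,
$$
\mathcal E'=\int_Iu_t\Big[\big(\chi F_0+\beta\chi_xW^{-5}u_{xx}\big)_x+\lambda\chi v^{-2}\Big]\rd x\ .
$$
By \eqref{F} and \eqref{bal}, the bracket equals
$$
\chi\big(-u_t+\tau W^{-3}u_{xx}+\lambda(v^{-2}-g)\big)+\chi_x\Big(2F_0-\frac52\ve^2\beta W^{-7}u_xu_{xx}^2\Big)+\beta\chi_{xx}W^{-5}u_{xx}\ .
$$
Thus $\mathcal E'\le-\frac34D^2+C\int_I\chi\mathcal R^2\,\rd x$.

The weight $\chi$ varies by a bounded factor on each $J_5$, and the sum of its values at the centers is bounded. Summing \eqref{loc1} with these weights and fixing $\eta$ small, which is admissible for large $M$, we obtain
\begin{equation}\label{e76}
\mathcal E'+\frac12D^2\le Cr^{-4}(Q+1)\ .
\end{equation}
This also holds for $t<0$, where the left-hand side vanishes. In the same way, \eqref{loc2} gives
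$$
\lambda\int_I\frac\chi v\,\rd x\le C\big(r^{3/4}D^{1/2}+r^{-1/4}Q^{1/4}+1\big)\ ,\qquad t\ge0\ .
$$
By Young's inequality,
\begin{equation}\label{e77}
cQ\le\mathcal E+Cr^{-1/3}+Cr^{3/4}D^{1/2}\ ,\qquad t\ge0\ .
\end{equation}

\emph{Step 3: Small scales.} Let $t_0\le t_*$. The mean value of $Q$ on $(t_0-r^4,t_0)$ is at most $CN(r)$. So there is $t_1\in(t_0-r^4,t_0-r^4/2)$ with $\mathcal E(t_1)\le\beta Q(t_1)/2\le CN(r)$. Integrating \eqref{e76} from $t_1$ and using \eqref{e77}, we get
$$
Q(t)+\int_{t_1}^tD^2\le C\big(N(r)+r^{-1/3}\big)+Cr^{3/4}D(t)^{1/2}\ ,\qquad t_1\le t\le t_0\ .
$$
For $t<0$ this inequality is immediate, because then $Q\le R_0^2$ and $D=0$. Lemma~\ref{Lode} with $h=(\theta r)^4$ and $\theta\le1/2$ now gives
$$
N(\theta r)\le C_1\big(N(r)+\theta^{-4/3}r^{-1/3}\big)\ .
$$
Fix $\theta$ with $C_1\theta^{1/3}\le1/2$, and put $n(r):=r^{1/3}N(r)$. Then
$$
n(\theta r)\le\frac12n(r)+\frac{C_1}\theta\ ,\qquad0<r\le\frac1{2M}\ .
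$$
By \eqref{N1}, $n\le CM^{4/3}$ on $[\theta/(2M),2]$. By induction,
$$
N(r)\le CM^{4/3}r^{-1/3}\ ,\qquad0<r\le2\ .
$$

\emph{Step 4: Conclusion.} Given $x_0$, $t_0$, and $r$, choose $t\in(t_0-r^4,t_0)$ with $\|u_{xx}(t)\|_{L_2(J_1)}^2\le N(r)$. In $L_2(J_1)$, the function $u(t)$ is within $Cr^2N(r)^{1/2}$ of an affine function $P$, and within $r^2N(r)^{1/2}$ of $u(t_0)$. Hence
$$
\|u(t_0)-P\|_{L_2(J_1)}\le CM^{2/3}r^{11/6}\ .
$$
By Campanato's characterization of H\"older spaces \cite{Ca64}, such a bound for all $x_0$ and $r$ implies that the $C^{0,1/3}$-seminorm of $u_x(t_0)$ is at most $CM^{2/3}$. The clamped boundary conditions give the full norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Fix $M$ so large that Proposition~\ref{P3} applies and gives $\|u_x\|_\infty\le M/2$, and that $\|u_x^0\|_\infty\le M/2$ for all admissible $u^0$. Choose $\ve_0\le M^{-2}$ with $e^{32\pi\ve_0}\le2$. By continuity in time, \eqref{boot} holds on all of $[0,T_m)$. This proves (i).

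If $T_m<\infty$, then \eqref{glob} and Lemma~\ref{Lode} show that $\int_0^{T_m}\|u_t\|_2\,\rd t<\infty$. So $u(t)$ converges in $L_2(I)$ as $t\to T_m$. By (i), it converges in $C^1(\bar I)$, and the limit $u^*$ obeys the bound in (i). Theorem~\ref{T1}(i) gives $\min u^*=-1$. At a minimum point $x_*\in I$ we have $u^*_x(x_*)=0$, and (ii) follows.

Finally, $\lambda>2C_*(\beta+\tau)$ implies $\lambda>\lambda^*$. Since $u_x$ is bounded, Theorem~\ref{T2}(ii) applies for every $\tau\ge0$ and yields (iii).
\end{proof}

\end{document}
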